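\documentclass[preprint,showpacs,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\pf}{\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Weighted Distances and Epidemic Outbreaks in Random Apollonian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter, we determine the average distance of {\bf Random Apollonian Networks} (RANs) whose edges carry independent random lengths. For exponential lengths, distance is the transmission time of the SI epidemic. We prove that its average in a RAN with $N$ nodes is $\frac{3}{11}(\ln\ln N)^2+\kappa_1\ln\ln N+\kappa_2\ln\ln\ln N+\mathrm{const}+o(1)$, and that the centered distances have a limit law. After this diverging delay, the outbreak follows a deterministic curve with a bounded random shift. We also show that the SI process sits at a phase transition. If the length distribution behaves like $x^\alpha$ near zero, the average distance stays bounded for $\alpha<1$ and grows like $(\ln N)^{1-1/\alpha}\ln\ln N$, with an explicit prefactor, for $\alpha>1$.
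\end{abstract}

\pacs{89.75.Hc, 05.40.-a, 02.50.-r}
\maketitle

Many real networks have short distances, strong clustering and broad degree distributions. The small-world model \cite{WS} and the Barab\'asi--Albert (BA) model \cite{BA} each capture some of these features. The {\bf Random Apollonian Networks} (RANs) of Zhou et al.\ \cite{Zhou} have all three. Those authors derived the degree exponent $\gamma=3$ and argued that the average distance grows at most like $\ln N$. They also saw in simulations that the susceptible-infected (SI) epidemic starts more slowly in RANs than in BA networks, and suggested clustering as the cause.

Distances counted in edges are now well understood. Albenque and Marckert \cite{AM} proved that the typical distance is asymptotic to $\frac6{11}\ln N$. Kolossv\'ary, Komj\'athy and V\'ag\'o \cite{KKV} added a central limit theorem, and the diameter is about $1.668\ln N$ \cite{Ebr,CFU,KKV}. An epidemic, however, follows the fastest route, so it is governed by distances with random edge lengths. These have been studied on locally tree-like networks. With exponential lengths, they are of order $\ln N$ in the configuration model with $\gamma>3$, and bounded in both the configuration and preferential attachment models with $2<\gamma<3$ \cite{BHH,JK}. RANs are not tree-like, since every edge lies in a triangle. For their weighted distances we know of no earlier result beyond the bound $O(\ln N)$ that follows from counting edges. In this letter, we find the true order and, for the SI process, the whole expansion down to the limit law.

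A RAN grows from a triangle with nodes 1, 2 and 3. At each step one bounded face, called a triangle below, is chosen uniformly and split into three by a new node joined to its corners. Let $G_N$ be the network with $N$ nodes. Give its edges independent lengths $\xi$ with distribution function $F_0$, where
\begin{equation}\label{hyp}
F_0(x)\sim Ax^\alpha\quad(x\downarrow0),\qquad A,\alpha>0,\qquad \E\xi^2<\infty .
\end{equation}
Let $d(u,v)$ be the least total length of a path from $u$ to $v$, and let $L(N)$ be its average over all pairs. If $F_0(x)=1-e^{-x}$, then $d(u,v)$ is the time at which the continuous-time SI process with unit rate, started at $u$, infects $v$.

\medskip
\textbf{Theorem 1:} Let $F_0(x)=1-e^{-x}$. There are constants $\kappa_1<0<\kappa_2$ and an integrable random variable $X$ with a density such that, with
\begin{equation}\label{cN}
c_N=\tfrac3{11}(\ln\ln N)^2+\kappa_1\ln\ln N+\kappa_2\ln\ln\ln N,
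\end{equation}
the following hold as $N\to\infty$.

(a) If $X'$ is an independent copy of $X$, then for every Lipschitz function $f$,
\[
\binom N2^{-1}\sum_{u<v}f\big(d(u,v)-c_N\big)\to\E f(X+X')\quad\text{in probability}.
\]
In particular, $L(N)-c_N\to2\E X$ in probability.

(b) Start the SI process at a uniformly chosen node, and let $i_N(t)$ be the fraction of nodes infected by time $t$. Let $\Phi$ be the distribution function of $X$. There are random shifts $X_N$, converging in law to $X$, such that $\sup_s|i_N(c_N+s)-\Phi(s-X_N)|\to0$ in probability.

\medskip
\textbf{Theorem 2:} Assume (\ref{hyp}). If $\alpha<1$, then $L(N)$ converges in probability to a finite positive constant. Otherwise, in probability,
\[
L(N)\sim
\begin{cases}
\dfrac{3}{11A}(\ln\ln N)^2,&\alpha=1,\\[3mm]
\dfrac{6\alpha}{11(\alpha-1)}\,\dfrac{(\ln N)^{1-1/\alpha}\ln\ln N}{(A\Gamma(1+\alpha))^{1/\alpha}},&\alpha>1 .
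\end{cases}
\]

The proofs have three parts. We first find the distance between two adjacent hubs. We then add these distances along the ancestry of a typical node. Finally we pass from one typical node to all pairs. Throughout, $C$ denotes constants that depend only on $F_0$, $\|\cdot\|$ is the $L^2$ norm, and $(F*G)(x)=\int_0^xF(x-y)\,G(dy)$.

Let each triangle split at rate 1, independently of the others, and write $G(t)$ for the network at time $t$. When it first has $N$ nodes, it has the law of $G_N$. We say that a node is \emph{born on a side} of an edge if it is inserted into the triangle currently adjacent to that edge on that side. For an outer edge $pq$, an \emph{inner path} is a self-avoiding path from $p$ to $q$ with at least two edges, all of whose other nodes are interior. Let $Y_t$ be the least length of an inner path in $G(t)$, with $Y_t=\infty$ if there is none.

We compare $G(t)$ with a \emph{reference network}, a continuous-time version of the edge-attachment model of Ref.\ \cite{DMS}. It starts from one edge $pq$. Each edge has two sides, and each side independently gives birth at rate 1 to nodes that are joined to the two ends of that edge. Here an inner path is a self-avoiding path from $p$ to $q$ through the descendants of one fixed side of $pq$, and $Y_t^*$ is the least length of such a path. Let $W_t$ be the distance from $p$ to $q$ in the whole reference network. It is the minimum of $\xi$ and two copies of $Y_t^*$, all independent. Both networks obey the same exact counting formula.

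\medskip
\textbf{Lemma 1:} In either network, the expected number of inner paths with $k\ge2$ edges at time $t$ is $\frac12(2t)^{k-1}$. Under this expected counting measure, normalized to mass one, the birth times of the $k-1$ intermediate nodes are the order statistics of independent uniform points of $[0,t]$.

\pf Let $w$ be the youngest node of an inner path. Its two neighbors on the path are older, so $w$ was joined to them at its birth. They are therefore adjacent, and $w$ was born on a side of the edge between them. Deleting $w$ leaves a shorter inner path or the edge $pq$. Conversely, each birth on a side of an edge of such a path extends the path by one edge. Thus every inner path is produced exactly once by successive subdivisions.

The edge $pq$ offers one side, and an inner path with $j$ edges offers $2j$ sides. Each side gives birth at rate 1. The ordered birth times therefore have the constant intensity $\prod_{j=2}^{k-1}2j=2^{k-2}(k-1)!$, which gives both claims. \eop

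Write $F_t$ for the distribution function of $W_t$. By Lemma 1, the expected number of paths from $p$ to $q$ of length at most $x$ in the reference network is
\begin{equation}\label{M}
M_t(x)=\sum_{k\ge1}(2t)^{k-1}F_0^{*k}(x).
\end{equation}
The shortest path is one of these paths, so $F_t(dx)\le M_t(dx)$ as measures. Children of $pq$ arrive at rate 2. A child of age $s$ offers a route whose length is the sum of two independent copies of $W_s$, and different children are independent. Hence
\begin{equation}\label{rec}
1-F_t(x)=(1-F_0(x))\exp\Big(-2\int_0^tF_s*F_s(x)\,ds\Big).
\end{equation}
Define the scale
\[
h(t)=\frac{\ln t}{(2A\Gamma(1+\alpha)t)^{1/\alpha}}\quad(t\ge2),\qquad h(t)=h(2)\quad(t<2).
\]

\textbf{Lemma 2:} For each $\eta\in(0,1)$ there is $\delta>0$ such that, for large $t$,
\[
\Pp\big(W_t\le(1-\eta)h(t)\big)\le t^{-\eta+o(1)},\qquad \Pp\big(W_t>(1+\eta)h(t)\big)\le e^{-t^\delta}.
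\]

\pf If $F_0(x)\le A'x^\alpha$ near zero, then on the same interval
\begin{equation}\label{conv}
F_0^{*k}(x)\le\frac{(A'\Gamma(1+\alpha)x^\alpha)^k}{\Gamma(1+k\alpha)} ,
\end{equation}
and the same holds for lower bounds. By Stirling's formula, $\sum_kz^{k\alpha}/\Gamma(1+k\alpha)=e^{z(1+o(1))}$ as $z\to\infty$. Letting $A'\to A$, we get
\begin{equation}\label{Masy}
M_t(yh(t))=t^{y-1+o(1)}\qquad\text{for fixed }y>0 .
\end{equation}
The first bound follows from $F_t\le M_t$.

Suppose that $F_t(x)\le\varepsilon$. By (\ref{rec}), $\partial_sF_s\ge2(1-\varepsilon)F_s*F_s$ on $[0,t]\times[0,x]$. Iterating the integrated inequality produces the terms of (\ref{M}) one by one, with $t$ replaced by $(1-\varepsilon)t$. So in all cases
\[
F_t(x)\ge\min\{\varepsilon,\,M_{(1-\varepsilon)t}(x)\}.
\]
Choose $\varepsilon$ with $(1+\eta/2)(1-\varepsilon)^{2/\alpha}>1$, and apply this inequality at time $(1-\varepsilon)t$. By (\ref{Masy}), there is $\delta>0$ such that for large $t$ and all $s\ge(1-\varepsilon)t$,
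\[
F_s\big((1+\eta/2)h(t)\big)\ge\varepsilon,\qquad F_s\big(\eta h(t)/2\big)\ge t^{-1+2\delta}.
\]
The integral in (\ref{rec}) at $x=(1+\eta)h(t)$ is then at least $\varepsilon^2t^{2\delta}$. \eop

In the RAN, one split serves three edges at once, so the independence behind (\ref{rec}) fails. The next lemma shows that this hardly affects the shortest paths.

\medskip
\textbf{Lemma 3:} Let $|t'-t|\le\ln^4t$. The least inner lengths for the three outer edges of $G(t')$ are jointly within total variation distance $O(t^{-1/2})$ of three independent copies of $Y^*_t$. Moreover, $\|\min(\xi,Y_t)\|\le Ch(t)$ for all $t\ge0$, where $\xi$ is independent of $Y_t$.

\pf Put $K=\ln^2t$, $\tau=\ln^4t$ and $x=\frac54h(t)$. Call an inner path \emph{bad} if it has more than $K$ edges, or has a node born after $t-\tau$, or if two of its birth times, including the time 0 of its ends, differ by at most $\tau$. By (\ref{conv}), the expected number of paths of length at most $x$ with $k>K$ edges is at most $(C\ln t/k)^{k\alpha}\le e^{-k}$. By Lemma 1, the other two conditions affect a fraction $O(K^2\tau/t)$ of the expected count for each $k\le K$. So, in either network, the expected number of bad paths of length at most $x$ is at most
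\begin{equation}\label{bad}
O(e^{-K})+O(K^2\tau/t)\,M_{t+\tau}(x)=t^{-3/4+o(1)} .
\end{equation}

Now explore $G(t')$, and also three independent reference networks, up to time $t-\tau$. The three initial edges have level 0 and one side each. Each side of an explored edge of level less than $K$ is switched on at time $\tau$ after the birth of that edge. When a node is born on a switched-on side, the two edges joining it to the ends of that edge are explored and receive the next level. Every inner path that is not bad arises by subdivisions within this exploration.

Say that a \emph{collision} occurs in the RAN when one triangle lies on two switched-on sides. Before the first collision, the switched-on sides give birth independently at rate 1, and all explored edges are distinct. The two explorations, with their edge lengths, can thus be coupled to agree until then.

Of any two edges of a triangle, one contains its youngest corner and was born together with the triangle. A collision therefore requires that a triangle born together with an explored edge stays unsplit for time $\tau$. The expected number of edges explored before a collision is at most $3\sum_{j\le K+1}(4t)^j=e^{O(\ln^3t)}$. So a collision has probability at most $e^{O(\ln^3t)-\tau}$.

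Outside this event and the events counted in (\ref{bad}), the two triples agree after truncation at $x$. By Lemma 2 and the identity $\Pp(W_t>x)=(1-F_0(x))\Pp(Y_t^*>x)^2$, the truncation has a negligible probability of mattering. This proves the first claim.

In particular, for large $t$ and all $s\ge t/2$ we have $\Pp(Y_s\le\frac54h(t/2))\ge\frac12$. A node $w$ born on the inner side of $pq$, in a triangle $pqo$, leaves behind the triangles $pow$ and $qow$. All triangles left behind in this way evolve independently. If $w$ is born before $t/2$, its two triangles provide a route from $p$ through $w$ to $q$ of length at most $\frac52h(t/2)$ with probability at least $\frac14$. The number of such $w$ is Poisson with mean $t/2$. Thus $\Pp(Y_t>\frac52h(t/2))\le e^{-t/8}$, and the moment bound follows from $\E\xi^2<\infty$. \eop

For Theorem 1 we need $W_t$ more precisely. The first two terms below have the form found by Janson for the complete graph \cite{Janson}. The third term is small, but its sum along a route diverges, and it produces the last term of (\ref{cN}). Define
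\[
\psi(m)=m-1+e^{-m},\qquad \Psi''(m)=\frac{\psi(m)}{m^2},\quad\Psi(0)=\Psi'(0)=0,\qquad \chi(m)=\frac{2\Psi(m)}m .
\]
Since $0<\Psi''\le\frac12$, we have $0<\chi(m)\le m/2$ and $0\le\chi'\le\frac12$.

\medskip
\textbf{Lemma 4:} Let $F_0(x)=1-e^{-x}$, $\beta=2t-1$ and $\Lambda=\ln\beta$. There is a mean-one exponential variable $\zeta$ such that, for large $t$,
\begin{equation}\label{fine}
\beta W_t=\Lambda+\ln\zeta+\frac{\chi(\zeta)}\Lambda+O(\Lambda^{-3/2})
\end{equation}
uniformly on the event $\Lambda^{-5}\le\zeta\le\ln^2\Lambda$. This event has probability $1-O(\Lambda^{-5})$.

\pf Use $\beta\ge-1$ as the time variable. Take $0<x\le1$ and put $z=\beta x\ge-1$. Let $H=-\ln(1-F)$, and let $Q=M-F$, which is nonnegative and increasing in $x$. From (\ref{M}) and (\ref{rec}),
\[
M=\frac{e^z-1}\beta,\qquad\partial_\beta M=M*M,\qquad\partial_\beta H=F*F .
\]
At $\beta=-1$ we have $H=x$ and $Q=0$.

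We first show that $Q\le CM^2$. Direct integration gives
\[
\frac{(M^2)*M}{M\,(M*M)}=\frac{e^{2z}-2ze^z-1}{(e^z-1)(ze^z-e^z+1)} .
\]
This ratio is continuous in $z\ge-1$, with value $\frac23$ at $z=0$, and it tends to 0 at infinity. It is less than 1 because $M$ is strictly increasing. So its supremum $\theta$ is less than 1. With $C_0=1/(2-2\theta)$,
\begin{align*}
\partial_\beta Q&=M*M-(1-F)(F*F)\le2\,Q*M+M\,(M*M),\\
\partial_\beta(C_0M^2)&=2C_0M\,(M*M)\ge2\,(C_0M^2)*M+M\,(M*M).
\end{align*}
Gronwall's inequality, applied to $\sup_x(Q-C_0M^2)_+$, gives $Q\le C_0M^2$.

Next we feed this bound back into the equation. Put $P_j=x^2e^{2z}(2+z)^{-2-j}$ for $j=0,1,2$, so that $P_j$ is comparable to $M^2(2+z)^{-j}$. Treating $|z|\le1$ and $z>1$ separately, one finds
\begin{equation}\label{P}
P_j*M\le CxP_{j+1}\ \ (j=0,1),\qquad \int_{-1}^\beta xP_j\,d\beta'\le CP_j,\qquad (M^2)*(M^2)\le Cx^2P_1 .
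\end{equation}
Also,
\begin{equation}\label{MH}
M-H=O(x^2)+\int_{-1}^\beta(2\,Q*M-Q*Q)\,d\beta' .
\end{equation}
The integrand lies between 0 and $2\,Q*M$, and $x^2\le CP_2$. Thus $|M-H|\le CP_1$, and
\[
Q=\psi(M)+e^{-H}-e^{-M}=\psi(M)+O(P_1).
\]
We insert this in (\ref{MH}) and use (\ref{P}) together with $Q*Q\le C_0^2(M^2)*(M^2)$. This gives
\begin{equation}\label{MH2}
M-H=2\int_{-1}^\beta\psi(M)*M\,d\beta'+O(P_2+xP_1).
\end{equation}

Now let $\beta$ be large, and restrict $x$ by $\Lambda^{-6}\le M\le\Lambda$. Then $z=\Lambda+O(\ln\Lambda)$, and the error in (\ref{MH2}) is $O(M^2/\Lambda^2)$. Since $\psi(M)\le M^2/2$, (\ref{P}) shows that the range $\beta'x\le z-2\ln\Lambda$ contributes $O(M^2/\Lambda^4)$. In the remaining range, write $\tilde M$ for the value of $M$ at $(\beta',x)$. Substituting $m=(e^{\beta'y}-1)/\beta'$ in the convolution gives
\[
\psi(M)*M=(1+\beta'\tilde M)\int_0^{\tilde M}\frac{\psi(m)\,dm}{(1+\beta'm)^2}
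=\frac{\tilde M\,\Psi'(\tilde M)}{\beta'}\big(1+O(\beta^{-1/2})\big).
\]
In this range $\partial_{\beta'}\tilde M=x\tilde M(1+O(1/\Lambda))$ and $\beta'x=\Lambda+O(\ln\Lambda)$. At its lower end, $\tilde M=O(M/\Lambda^2)$. Changing the variable from $\beta'$ to $\tilde M$, we obtain
\begin{equation}\label{H}
H=M-\frac{2\Psi(M)}\Lambda+O\Big(\frac{M^2\ln\Lambda}{\Lambda^2}\Big).
\end{equation}

The function $H$ is continuous and strictly increasing in $x$, so $\zeta=H(W_t)$ is exponential with mean one. On the stated event, (\ref{H}) and monotonicity place $M(W_t)$ in $[\Lambda^{-5}/2,\,2\ln^2\Lambda]$. Taking logarithms in (\ref{H}) then gives $\ln M(W_t)=\ln\zeta+\chi(\zeta)/\Lambda+O(\Lambda^{-3/2})$. Finally, $\beta W_t=\ln(1+\beta M(W_t))$. \eop

We now turn to the ancestry of a typical node. We use the standard spine change of measure \cite{LPP} and the three-letter coding of ancestors from Refs.\ \cite{AM,KKV}, written in continuous time. The \emph{age} of a node or triangle in $G(T)$ is $T$ minus its birth time.

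Give the nodes 1, 2, 3 three different colors, and tag the initial triangle. Let the tagged triangle split at rate 3. At each split the new node replaces a uniformly chosen corner of the tagged triangle and takes its color. The two other new triangles are untagged and evolve as usual. At time $T-r$, insert a node $v$ into the tagged triangle, and leave all three new triangles untagged. Call the resulting network at time $T$ $\hat G_{r,T}$. A given history of tagged splits has density $e^{-3(T-r)}$ here. In $G(T)$, the same history followed by a birth at time $T-r$ has intensity $e^{-(T-r)}$. Hence, for a nonnegative functional $\mathcal F$,
\begin{equation}\label{spine}
\E\sum_{v\ \mathrm{interior}}\mathcal F(G(T),v)=\int_0^Te^{2(T-r)}\,\E\,\mathcal F(\hat G_{r,T},v)\,dr .
\end{equation}

On the age axis, the tagged splits form three independent Poisson processes of rate 1, one for each color. Extend them to $(r,\infty)$. Each process cuts $[r,\infty)$ into closed intervals. Each interval represents one node, namely the corner of that color during those ages, and we represent $v$ by $\{r\}$. Two of these nodes are adjacent exactly when their intervals intersect. We call this interval graph the \emph{spine}. The nodes 1, 2, 3 of $\hat G_{r,T}$ are the three intervals that contain $T$. Let $R_r(T)$ be the distance from $v$ to this set of three nodes. The extension beyond $T$ does not affect it.

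A spine edge $e$ whose intervals intersect in $[a',a]$ borders two untagged triangles, of ages $a'$ and $a$. Let $\omega(e)$ be the minimum of its own length and its least inner lengths in these two triangles. A path enters and leaves an untagged triangle only through its corners. So distances between spine nodes are distances in the spine with edge lengths $\omega$. Given the Poisson points, the untagged triangles are independent, and Lemma 3 gives
\begin{equation}\label{om}
\|\omega(e)\|\le Ch(a).
\end{equation}
Lemma 3 also gives the following comparison. Take any $m$ spine edges whose intervals lie in
\[
J_n=[n-\ln^2n,\;n+\ln^2n].
\]
Given the Poisson points, their lengths $\omega$ can be coupled with independent copies of $W_n$, with failure probability $O(mn^{-1/2})$.

We define a centering $c$ and a scale $\rho$ in three cases.

(i) For Theorem 1, $\rho=1$ and $c(T)=\frac3{22}\ln^2(2T)+\frac{\kappa_1}2\ln(2T)+\frac{\kappa_2}2\ln\ln(2T)$, with the constants defined in (\ref{kappa}) below.

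(ii) For Theorem 2 with $\alpha<1$, $\rho=1$ and $c=0$.

(iii) For Theorem 2 with $\alpha\ge1$, $\rho(T)=\frac6{11}\int_0^Th(t)\,dt$ and $c=0$.

\medskip
\textbf{Lemma 5:} For each $r\ge0$, the variable $(R_r(T)-c(T))/\rho(T)$ converges in $L^1$ to a limit $X_r$ as $T\to\infty$. Its $L^1$ norm is at most $C(1+r)$ for all $T\ge\max(r,2)$. The limit has a density in case (i), is positive in case (ii), and equals 1 in case (iii).

\pf We cut the spine at places that shortest paths are almost forced to visit. Call an integer $n>r$ a \emph{gate} if the cell $[n,n+1]$ contains no point of the first color, while each of its six equal parts contains points of both other colors. Different integers are gates independently, with the same positive probability. At a gate, one interval $g_n$ of the first color covers the cell. Every other interval covers less than a third of it.

Let $n^+$ be the next gate after $n$. The \emph{block} of $n$ is the graph formed by the intervals that meet $[n,n^++1]$. Its number of edges $m_n$ and the extent of its intervals have exponential tails. Let $\nu_n$ be the least number of edges on a path from $g_n$ to $g_{n^+}$ in the block, and put
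\[
I_n=d(v,g_{n^+})-d(v,g_n).
\]
If $n$ is not a gate, all block quantities are set to zero. Since $|I_n|$ is at most the sum of $\omega$ over the block, (\ref{om}) gives $\|I_n\|\le Ch(n)$.

Let $n_1$ be the first gate, and let $n(T)$ be the first gate that is at least $T$. The distances $R_r(T)$ and $d(v,g_{n(T)})$ differ by at most the sum of $\omega$ over edges between intervals meeting $[T,n(T)+1]$. Therefore
\begin{equation}\label{dec}
\E\Big|R_r(T)-d(v,g_{n_1})-\sum_{r<n<T}I_n\Big|\le Ch(T),\qquad \E\,d(v,g_{n_1})\le C .
\end{equation}
In case (ii) we have $\sum h(n)<\infty$, which proves the convergence and the bound. The limit is positive because $R_r(T)$ is positive and nondecreasing in $T$.

Call a block \emph{balanced} if the ratio of any two of its lengths $\omega$ is less than $\frac32$. A path that crosses a gate cell without using its long interval contains a chain of at least four intervals covering the cell. This chain has at least three edges, and its two ends are adjacent to the long interval. In a balanced block, the two-edge route through the long interval is shorter. Applying this to the cells of $n$ and $n^+$, we see that in a balanced block
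\begin{equation}\label{loc}
I_n=\text{the distance from $g_n$ to $g_{n^+}$ inside the block}.
\end{equation}

With all lengths equal to 1, the same argument shows that the numbers $\nu_n$ add up along the spine. They form a stationary ergodic sequence, so $\E\nu_n$ is the asymptotic number of edges needed per unit of age. To compute it, let $a_k$ be the largest age reached by intervals within $k$ edges of $v$. Then $a_{k+1}$ is the first age by which all three colors have a point after $a_k$. The increments are independent maxima of three exponential variables, with mean $1+\frac12+\frac13=\frac{11}6$. Hence
\[
\E\nu_n=\tfrac6{11},
\]
which is the constant of Ref.\ \cite{AM}.

Consider case (iii), and fix a small $\eta>0$. By Lemma 2 and the coupling with $W_n$, all lengths in the block lie within $(1\pm\eta)h(n)$ with probability tending to one. Then (\ref{loc}) places $I_n$ within $(1\pm\eta)h(n)\nu_n$. The $L^2$ bounds now give $\E|I_n-h(n)\nu_n|=o(h(n))$. We have $\sum h(n)=\infty$ and $h(n+1)/h(n)\to1$. The $L^1$ ergodic theorem, applied to long runs of consecutive indices, therefore gives $\sum_{n<T}h(n)\nu_n/\rho(T)\to1$ in $L^1$. With (\ref{dec}) and $\|I_n\|\le Ch(n)$, this settles case (iii).

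Consider case (i). Let $n-\ln^2n>r$, and put $\beta=2n-1$ and $\Lambda=\ln\beta$. Attach independent copies of $W_n$ to the edges $e$ of the block, and let $\zeta_e$ be the variables given by Lemma 4. Outside an event of probability $O(\Lambda^{-5})$, either $n$ is not a gate or all of the following hold: the block lies in $J_n$, $m_n\le\Lambda^{1/2}$, the coupling with the $\omega(e)$ succeeds, and (\ref{fine}) holds for each edge.

Then $\beta\omega(e)=\Lambda+O(\ln\Lambda)$ throughout the block. So the block is balanced. Since $m_n\ln\Lambda=o(\Lambda)$, the shortest path from $g_n$ to $g_{n^+}$ has exactly $\nu_n$ edges. Thus
\begin{equation}\label{In}
\beta I_n=\Lambda\nu_n+\min_\pi\sum_{e\in\pi}\Big(\ln\zeta_e+\frac{\chi(\zeta_e)}\Lambda\Big)+O(m_n\Lambda^{-3/2}),
\end{equation}
where $\pi$ runs over the paths with $\nu_n$ edges from $g_n$ to $g_{n^+}$ in the block.

Let $\pi^*$ be the almost surely unique such path that minimizes $\sum_{e\in\pi}\ln\zeta_e$. Define
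\begin{equation}\label{kappa}
\kappa_1=\E\sum_{e\in\pi^*}\ln\zeta_e,\qquad\kappa_2=\E\sum_{e\in\pi^*}\chi(\zeta_e).
\end{equation}
By stationarity these do not depend on $n$ or $r$. We have $\kappa_2>0$ and $\kappa_1\le\frac6{11}\E\ln\zeta<0$.

We may evaluate the minimum in (\ref{In}) at $\pi^*$, by the isolation argument of Ref.\ \cite{MVV}. Let $\Delta$ be the gap between the two smallest values of $\sum_{e\in\pi}\ln\zeta_e$, with $\Delta=\infty$ if there is only one path. If $\Delta\le\varepsilon$, then for some edge $e$ the best paths using and avoiding $e$ differ by at most $\varepsilon$. Given the other variables, this confines $\ln\zeta_e$ to an interval of length $2\varepsilon$. Its density is bounded, so $\Pp(\Delta\le\varepsilon)\le C\varepsilon$.

The sum $S$ of $\chi(\zeta_e)$ over the block has all moments finite. Evaluating at $\pi^*$ causes an error of at most $(S/\Lambda)\mathbf 1\{\Delta\le S/\Lambda\}$, whose mean is at most
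\[
\Lambda^{-1}\Big(\E\big[S;\,S>\Lambda^{1/4}\big]+\Lambda^{1/4}\,\Pp(\Delta\le\Lambda^{-3/4})\Big)=O(\Lambda^{-3/2}).
\]
Both sides of (\ref{In}) have $L^2$ norm $O(\Lambda)$. By the Cauchy--Schwarz inequality, the exceptional event also contributes $O(\Lambda^{-3/2})$ to their means. We conclude that
\begin{equation}\label{mean}
\E I_n=\frac1\beta\Big(\frac6{11}\Lambda+\kappa_1+\frac{\kappa_2}\Lambda+O(\Lambda^{-3/2})\Big).
\end{equation}
The error is summable in $n$. Comparing the sum with an integral shows that $\sum_{r<n<T}\E I_n-c(T)$ converges.

It remains to control the fluctuations. Let $\tilde I_n$ be the right side of (\ref{loc}) if the block lies in $J_n$, and zero otherwise. The same estimate gives $\E|I_n-\tilde I_n|=O(\Lambda^{-3/2}/n)$, which is summable. The variable $\tilde I_n$ depends only on the Poisson points in $J_n$ and on the edges and untagged triangles born at those ages. Variables with disjoint windows are therefore independent. Each window meets $O(\ln^2n)$ others, and $\|\tilde I_n\|=O(\ln n/n)$, so
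\[
\mathrm{Var}\sum_{k\le n\le k'}\tilde I_n\le C\sum_{n\ge k}\frac{\ln^4n}{n^2} .
\]
Thus $\sum(I_n-\E I_n)$ converges in $L^1$, and by (\ref{dec}) so does $R_r(T)-c(T)$. These estimates are uniform in $r$ once $n-\ln^2n>r$. There are only $O(1+r)$ earlier terms, each bounded in $L^1$, which gives the bound $C(1+r)$.

Finally, $v$ has finite degree. Given the graph, the least length of an edge at $v$ is exponential. It is independent of the excesses of the other edges at $v$ over it, and of all remaining lengths. Every self-avoiding path from $v$ uses exactly one edge at $v$. So $X_r$ is, conditionally, an exponential variable plus an independent term, and it has a density. \eop

We can now pass to the whole network. Let $X$ be $X_r$ with $r$ chosen independently with density $2e^{-2r}$.

\medskip
\emph{Proof of Theorems 1 and 2.} The number of triangles $N_\triangle(t)$ is a Markov branching process. It satisfies $\E N_\triangle(t)=e^{2t}$ and $\E N_\triangle(t)^2\le Ce^{4t}$, and $e^{-2t}N_\triangle(t)$ has an almost sure limit in $(0,\infty)$ \cite{AN}. The number of nodes is $(N_\triangle(t)+5)/2$. Put $T=\frac12\ln N$, and let $\sigma$ be the time at which the order reaches $N$. Then $\sigma-T$ converges almost surely. We may therefore fix a large $B$ and work on the event $|\sigma-T|\le B$, letting $B\to\infty$ at the end.

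Let $D_t(v)$ be the distance in $G(t)$ from $v$ to $\{1,2,3\}$, and put
\[
Z_t(v)=\frac{D_t(v)-c(T)}{\rho(T)} .
\]
For $|t-T|\le\ln T$ we have $c(t)-c(T)\to0$ and $\rho(t)/\rho(T)\to1$ uniformly. For such $t$ and Lipschitz $f$, Eq.\ (\ref{spine}), Lemma 5 and dominated convergence give
\begin{equation}\label{first}
2e^{-2t}\,\E\sum_vf(Z_t(v))\to\E f(X).
\end{equation}

Cut the network at time $s=\delta\ln T$, where $\delta=\frac14\min(1,1/\alpha)$. Let $\epsilon_N$ be the sum, over the edges of $G(s)$, of the distance in $G(T-B)$ between their ends. Each of these edges borders a triangle of $G(s)$, so Lemma 3 gives
\[
\E\epsilon_N\le Ce^{2s}h(T-B-s)\to0 .
\]
At all times $t\ge T-B$, any two nodes of $G(s)$ are within distance $\epsilon_N$. For a node $v$ inside a triangle of $G(s)$, the distance $D_t(v)$ thus differs by at most $\epsilon_N$ from the distance to the corners of that triangle.

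Take $t=T+y$ with $y\in[-B,B]$ fixed, and take $f$ bounded and Lipschitz. Given $G(s)$, its triangles contain independent copies of $G(t-s)$. The contribution of each copy has its mean given by (\ref{first}) at time $t-s$, and has variance $O(e^{4(t-s)})$. Their number $N_\triangle(s)$ tends to infinity. By Chebyshev's inequality, the average of $f(Z_t(v))$ over the nodes of $G(t)$ tends to $\E f(X)$ in probability.

To reach the random time $\sigma$, divide $[T-B,T+B]$ into steps of length $\varepsilon$. If $\sigma$ lies in the step $[t_1,t_2]$, then $D_{t_2}(v)\le D_\sigma(v)\le D_{t_1}(v)$ for all nodes born by $t_1$. The nodes born during the step form a fraction $O(\varepsilon)$ of the total. Using monotone $f$ and letting $\varepsilon\to0$, we see that the empirical law of $Z_\sigma(v)$ converges weakly, in probability, to the law of $X$.

This convergence extends to unbounded Lipschitz $f$. Indeed, $Z_\sigma(v)$ is at least $Z_{T+B}(v)$. It is at most $Z_t(v)$, where $t$ is the later of $T-B$ and the birth time of $v$. Both bounds are uniformly integrable under the measure $N^{-1}\E\sum_v$. This follows from (\ref{spine}) and Lemma 5, where a node observed at its birth corresponds to $r=0$. Hence
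\begin{equation}\label{emp}
\frac1N\sum_vf(Z_\sigma(v))\to\E f(X)\quad\text{in probability, for every Lipschitz }f .
\end{equation}

Now consider pairs in $G(\sigma)$, and write $D=D_\sigma$. Unless $u$ and $v$ lie inside the same triangle of $G(s)$, every path between them meets $G(s)$, and
\[
|d(u,v)-D(u)-D(v)|\le2\epsilon_N .
\]
For the remaining pairs, the left side is at most $D(u)+D(v)+\epsilon_N$. At time $T+B$, the sum of the squared numbers of nodes in the triangles of $G(s)$ has mean $O(N^2e^{-2s})$. So the largest of these triangles holds a fraction $O(T^{-\delta})$ of the nodes, in probability. By (\ref{emp}), the average of $D$ is $O(\rho(T)\ln^2T)$ in probability. Therefore
\begin{equation}\label{pair}
\frac1{N^2\rho(T)}\sum_{u,v}|d(u,v)-D(u)-D(v)|\to0\quad\text{in probability}.
\end{equation}

In case (i) we have $2c(T)=c_N$, so (\ref{emp}) and (\ref{pair}) give Theorem 1(a). For (b), let $U$ be the initial node and put $X_N=D(U)-c(T)$. This converges in law to $X$ by (\ref{emp}). By (\ref{pair}) and Markov's inequality, the empirical law of $d(U,v)-c_N-X_N$ over $v$ converges in probability to the law of $X$. The distribution functions converge uniformly because $\Phi$ is continuous.

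In case (ii), $L(N)\to2\E X$. In case (iii), $L(N)\sim2\rho(T)=\frac{12}{11}\int_0^Th(t)\,dt$. Evaluating this integral at $T=\frac12\ln N$ gives Theorem 2. \eop

In summary, we have found the weighted average distance of RANs for every power-law behavior of the length distribution at zero, and the limiting outbreak curve of the SI process. The proof also shows how the triangles delay an outbreak. A node of age $t$ has degree of order $e^t$, but an edge of age $t$ has only about $2t$ common neighbors, and by Lemma 1 every short detour is built from common neighbors. Crossing such an edge takes time about $\ln t/(2t)$. A route between two typical nodes crosses about $\frac{12}{11}$ such edges per unit of age, up to age $\frac12\ln N$, and these times add up to $\frac3{11}(\ln\ln N)^2$. The degree-based mean-field theory \cite{BBPV} gives a growth time of order $1/\ln N$ at $\gamma=3$, and so would suggest an outbreak within bounded time. Theorem 1 shows that RANs are slower than this, in line with the suggestion of Zhou et al. We have not analyzed BA networks here, and the constants $\kappa_1$ and $\kappa_2$ are given by the expectations (\ref{kappa}) rather than in closed form.

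\end{document}
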